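\documentclass[11pt]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\alg}{\textsc{Alg}}
\newcommand{\opt}{\textsc{Opt}}

\begin{document}

\title{A Short Proof of the $13/12$ Bound for Speed-Robust Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We consider minimizing total completion time when the jobs have to be packed into $M$ inseparable bags before the number $m\le M$ of identical machines is known. Buchem, Megow, and Weber (arXiv 2026) proved that the best deterministic robustness factor is $13/12$, whether the jobs have unit or arbitrary sizes.

We give a simpler, self-contained proof of their theorem, for the same algorithm. The assignment of jobs to machines is periodic. As a result, the machine job counts of each prefix of the jobs are either balanced or a sum of full periods and at most two balanced vectors. We estimate these summands separately and combine the estimates by the triangle inequality. One quadratic identity then gives the factor $13/12$. This replaces the original case analysis over bag sizes.
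\end{abstract}

\section{Introduction}
We consider a scheduling problem in which jobs are bundled first and the machines become known later. In Phase~I, an algorithm packs a given set of jobs into $M$ \emph{bags}. In Phase~II, it learns the number $m\le M$ of identical machines and places each bag on one of them. Its \emph{robustness factor} is the largest factor by which its schedule can be worse than an optimal $m$-machine schedule without bags.

The model is due to Stein and Zhong~\cite{SZ20}. It is the case of speeds in $\{0,1\}$ in the \emph{speed-robust scheduling} problem of Eberle et al.~\cite{EHMNSS23}, who call unit-size jobs \emph{bricks} and arbitrary jobs \emph{rocks}. Both papers concern the makespan, as does later work of Mina\v{r}\'{\i}k and Sgall~\cite{MS24}.

Buchem, Megow, and Weber~\cite{BMW26} recently determined the optimal factor for total completion time: it is $13/12$ for both bricks and rocks. The lower bound needs only six jobs, and the work lies in analyzing their algorithm \emph{$3{:}2$-Cyclic}. Their analysis, the only one we know of, first derives inequalities between the bag sizes and uses them to bound the differences between machine loads. It then treats six cases, depending on the sizes of the smaller bags and on whether one of them is alone on a machine. Two of the cases need an exchange argument, and two others need separate variance estimates with a bag size as a parameter~\cite[Appendix~B.5]{BMW26}.

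\subsection{Our results}
We reprove that $3{:}2$-Cyclic is $13/12$-robust for all processing times and all numbers of jobs, bags, and machines (Theorem~\ref{thm:upper}). The matching lower bound is included for completeness (Theorem~\ref{thm:lower}). The results of~\cite{BMW26} on infinitesimal jobs, general speeds, and model variants are not treated here.

\smallskip\noindent\textbf{The new argument\ }
Roughly, a vector of job counts is within a factor $13/12$ of optimal if its root-mean-square distance from a number $c$ is at most $c/4+1/4$ (Lemma~\ref{lem:compare}). Since this bound is affine in $c$, it can be checked one summand at a time. A full period of the algorithm has distance at most $c/4$ from a suitable $c$, and a positive balanced vector has distance at most $c/4+1/8$. We can therefore afford any number of periods and two balanced vectors, which is all that the algorithm produces (Lemma~\ref{lem:split}). The proof does not use the sizes of the bags, and the tight case needs no exchange argument.

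\smallskip\noindent\textbf{What is taken from earlier work\ }
The algorithm, the layer decomposition (Lemma~\ref{lem:layers}), and the lower-bound instance are from~\cite{BMW26}. We also reuse three ideas from that paper: forward and backward assignments have opposite monotonicity, deviations can be measured from a reference value other than the mean, and in the critical case one period gives exactly three jobs to at least half of the machines. The last appears there in an analysis for infinitesimal jobs~\cite[Appendix~B.2]{BMW26}. Our contribution is the decomposition into summands together with the criterion that lets us add their bounds. No result of~\cite{BMW26} is assumed.

\subsection{Further related work}
The algorithm uses only the order of the processing times, so it is \emph{ordinal} in the sense of Liu, Sidney, and van Vliet~\cite{LSV96}. Epstein~\cite{E26} investigates ordinal algorithms with bags and an unknown number of machines, for objectives that include the minimum load and the makespan. If the number of machines follows a known distribution, approximation schemes exist for several load-based objectives~\cite{BERSW24,EL25}; there the benchmark must use bags as well.

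\section{Preliminaries}
This section fixes the notation and proves two facts about arbitrary assignments. The first reduces the cost to job counts, and the second compares two vectors of job counts.

\medskip\noindent\textbf{Problem definition\ }
We are given $M$ bags and $n$ jobs, all released at time zero, with processing times $p_1\ge\cdots\ge p_n>0$. Put $p_{n+1}:=0$. The algorithm partitions the jobs into possibly empty bags $B_1,\ldots,B_M$, learns $m\in[M]$, and maps the bags to the unit-speed machines $1,\ldots,m$. A machine may run its jobs in any order, regardless of their bags.

\medskip\noindent\textbf{Objective and robustness guarantee\ }
The cost of a schedule is the sum of the completion times. On each machine, it is optimal to run shorter jobs first and without idle time~\cite{S56}. We therefore assume that every machine runs its jobs consecutively in decreasing order of index. Let $\alg$ be the algorithm's cost, and let $\opt$ be the least cost of any assignment of the individual jobs to $m$ machines. The algorithm is \emph{$\rho$-robust} if $\alg\le\rho\,\opt$ for all instances and all $m\in[M]$.

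\medskip\noindent\textbf{From costs to job counts\ }
For an assignment of the jobs, let $y(r)\in\mathbb Z_{\ge0}^m$ record how many of the jobs $1,\ldots,r$ are on each machine. Define
\[
 \Phi(y):=\sum_{i=1}^m\frac{y_i(y_i+1)}2,
\]
which is the cost of bricks with job counts $y$.

\begin{lemma}\label{lem:layers}
Every assignment has cost $\sum_{r=1}^n(p_r-p_{r+1})\,\Phi(y(r))$.
\end{lemma}
\begin{proof}
If job $r$ is on machine $i$, then $p_r$ is counted in $y_i(r)=\Phi(y(r))-\Phi(y(r-1))$ completion times. Summation by parts gives the formula.\qed
\end{proof}

\noindent\textbf{Comparing job counts\ }
An integer vector is \emph{balanced} if any two of its entries differ by at most one. We use the norm $\|y\|:=(\frac1m\sum_i y_i^2)^{1/2}$ and write $y-c$ for the vector with entries $y_i-c$.

\begin{lemma}\label{lem:compare}
Let $y,z\in\mathbb Z_{\ge0}^m$ satisfy $\sum_i y_i=\sum_i z_i$.
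\begin{enumerate}
\item[(a)] If $y$ is balanced, then $\Phi(y)\le\Phi(z)$.
\item[(b)] If $\|y-c\|\le(c+1)/4$ for $c=3$ or for some real $c\ge4$, then $\Phi(y)\le\frac{13}{12}\Phi(z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
As the sums agree, every real $c$ satisfies
\begin{equation}\label{eq:difference}
 2\Phi(y)-2\Phi(z)=\sum_i(y_i-c)^2-\sum_i(z_i-c)^2.
\end{equation}
For (a), choose $c\in\mathbb Z+\frac12$ with $|y_i-c|=\frac12$ for all $i$, and note that $|z_i-c|\ge\frac12$.

For (b), we claim that every integer $k$ satisfies
\begin{equation}\label{eq:scalar}
 \frac{(c+1)^2}{16}-(k-c)^2\le\frac{k(k+1)}{12}.
\end{equation}
Indeed, $240$ times the right-hand side minus $240$ times the left-hand side equals
\[
 (15c-16k-1)^2+(2k-3)^2-25.
\]
If $k\ge4$, then $2k-3\ge5$. If $k=c=3$, the expression is $4^2+3^2-25=0$. Otherwise $k\le3$ and $c\ge k+1$, so $15c-16k-1\ge14-k>5$. This proves~\eqref{eq:scalar}.

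By assumption, $\sum_i(y_i-c)^2\le m(c+1)^2/16$. Applying~\eqref{eq:scalar} to each $k=z_i$ thus bounds~\eqref{eq:difference} by $\sum_i z_i(z_i+1)/12=2\Phi(z)/12$.\qed
\end{proof}

\section{Speeds in $\{0,1\}$}
We first recall the algorithm of~\cite{BMW26} and prove its guarantee. We then show that the factor cannot be improved.

\subsection{Bricks and rocks: an upper bound of $13/12$}
If $M\le2$, \emph{$3{:}2$-Cyclic} deals the jobs $1,\ldots,n$ cyclically to the bags, and it puts the bags on different machines if $m=2$. For $M\ge3$, it works as follows.

\smallskip\noindent\emph{Phase I.}
Let $L:=\lfloor M/2\rfloor$. Deal the jobs $1,\ldots,n$ in \emph{rounds} of lengths
\[
 M,\ M,\ L,\quad M,\ M,\ L,\quad\ldots
\]
until none is left. A round of length $\ell$ gives one job each to $B_1,\ldots,B_\ell$, in this order. The pattern has period $x:=2M+L$.

\smallskip\noindent\emph{Phase II.}
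Let $K:=m\lceil L/m\rceil$. Deal $B_1,\ldots,B_K$ cyclically to the machines $1,\ldots,m$, and then deal $B_{K+1},\ldots,B_M$ cyclically to the machines $m,\ldots,1$. Empty bags are dealt like all others.

\smallskip
Clearly $K\ge\max\{m,L\}$. Also $K\le M$, because $K=m$ if $m\ge L$, and $K<L+m<2L$ otherwise. Both phases are deterministic and take polynomial time.

\begin{theorem}[Buchem, Megow, and Weber~\cite{BMW26}]\label{thm:upper}
For arbitrary processing times, every $M$, and every $m\in[M]$, the algorithm $3{:}2$-Cyclic satisfies $\alg\le\frac{13}{12}\opt$.
\end{theorem}

For the next two lemmas, let $M\ge3$. Let $y(r)$ denote the algorithm's job counts, defined for all $r\ge0$ by continuing the pattern. With $w:=y(x)$, periodicity gives $y(r+x)=y(r)+w$. We call a balanced vector with positive entries a \emph{block}.

Let $v(\ell)$, for $0\le\ell\le M$, record how many of the bags $B_1,\ldots,B_\ell$ are on each machine. These are the job counts contributed by the first $\ell$ jobs of a round. Since $m$ divides $K$, each machine has $\lfloor\ell/m\rfloor$ of these bags, and $\ell\bmod m$ machines have one more. The extra bags are on the first machines if $\ell\le K$ and on the last machines if $\ell\ge K$. It follows that
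\begin{equation}\label{eq:block}
 v(a)+v(b)\text{ is a block whenever }0\le b\le K\le a\le M.
\end{equation}
Indeed, for $i<j$ we have $v_i(a)-v_j(a)\in\{-1,0\}$ and $v_i(b)-v_j(b)\in\{0,1\}$, so the sum is balanced. Its entries are positive because $a\ge K\ge m$.

\begin{lemma}\label{lem:split}
If $r\le M+K$, then $y(r)$ is balanced. If $r>M+K$, then $y(r)$ is the sum of one or two blocks and zero or more copies of $w$, with at least two summands in total.
\end{lemma}
\begin{proof}
If $r\le M+K$, then $y(r)$ is $v(r)$ or $v(M)+v(r-M)$. Hence it is balanced, and by~\eqref{eq:block} it is a block once $r\ge K$.

If $M+K<r<x+K$, then the first $r$ jobs consist of the whole first round, $a\ge K$ jobs of the second, $b\le L\le K$ jobs of the third, and $b'\le K$ jobs of the fourth, where $b$ and $b'$ may be zero. By~\eqref{eq:block},
\[
 y(r)=\bigl(v(M)+v(b)\bigr)+\bigl(v(a)+v(b')\bigr)
\]
is a sum of two blocks.

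If $r\ge x+K$, write $r=qx+r'$ with $q\ge1$ and $K\le r'<x+K$. Then $y(r)=qw+y(r')$, and we have just seen that $y(r')$ consists of one or two blocks.\qed
\end{proof}

It remains to estimate the single vector $w=2v(M)+v(L)$.

\begin{lemma}\label{lem:period}
There is a number $c\ge5/2$ with $\|w-c\|\le c/4$.
\end{lemma}
\begin{proof}
If $m=M$, then $w\in\{2,3\}^m$ and $c=5/2$ works. So let $m\le M-1\le2L$. By~\eqref{eq:block}, $w$ is the sum of the blocks $v(M)$ and $v(M)+v(L)$. Its entries thus lie in $\{c-1,c,c+1\}$, where $c:=1+\min_i w_i\ge3$. This gives $\|w-c\|\le1$, which suffices if $c\ge4$.

If $c=3$, then some $w_i$ equals $2$, so $v_i(L)=0$. The balanced vector $v(L)$ therefore consists of $L$ ones and $m-L$ zeros. Hence $L\ge m/2$ entries of $w$ are odd, that is, equal to $3$. We obtain $\|w-3\|^2\le1/2<(3/4)^2$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:upper}]
Let $z(r)$ denote the job counts of an optimal assignment. By Lemma~\ref{lem:layers}, it is enough to show that $\Phi(y(r))\le\frac{13}{12}\Phi(z(r))$ for each $r\in[n]$. If $y(r)$ is balanced, as it always is for $M\le2$, this follows from Lemma~\ref{lem:compare}(a).

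Otherwise, write $y(r)=u_1+\cdots+u_h$ with $h\ge2$ as in Lemma~\ref{lem:split}, and choose a center $c_t$ for each summand:
\begin{itemize}
\item A block $u_t$ has a center $c_t\in\{\frac32,\frac52,\ldots\}$ with $\|u_t-c_t\|=\frac12\le\frac{c_t}4+\frac18$.
\item A copy $u_t$ of $w$ has a center $c_t\ge\frac52$ with $\|u_t-c_t\|\le\frac{c_t}4$, by Lemma~\ref{lem:period}.
\end{itemize}
Put $c:=c_1+\cdots+c_h$. At most two summands are of the first kind, so the triangle inequality yields
\[
 \|y(r)-c\|\le\sum_{t=1}^h\|u_t-c_t\|\le\frac c4+2\cdot\frac18=\frac{c+1}4.
\]
There are at least two centers, and each is $3/2$ or at least $5/2$. Thus $c=3$ or $c\ge4$, and Lemma~\ref{lem:compare}(b) applies.\qed
\end{proof}

\subsection{The matching lower bound}
We finish with the instance of~\cite{BMW26}. It leads to the job counts $(4,2)$ and $(3,3)$, for which Lemma~\ref{lem:compare}(b) holds with equality at $c=3$.

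\begin{theorem}[Buchem, Megow, and Weber~\cite{BMW26}]\label{thm:lower}
Every deterministic algorithm has robustness factor at least $13/12$ on bricks. On rocks, this remains true when the number of jobs is fixed to any $n\ge6$.
\end{theorem}
\begin{proof}
Take $M=3$, six jobs of size one, and $n-6$ jobs of size $\varepsilon\in(0,1)$. By Lemma~\ref{lem:layers}, the cost of any assignment lies between $\Phi(y(6))$ and $\Phi(y(6))+\delta$, where $\delta:=\varepsilon n(n+1)/2$.

If the algorithm puts two unit jobs in each bag, reveal $m=2$. Its counts $y(6)$ are then $(4,2)$ or $(6,0)$ up to order, so $\Phi(y(6))\ge13$, whereas $\Phi(3,3)=12$. In every other partition, some bag has at least three unit jobs, and we reveal $m=3$. Then $y(6)\ne(2,2,2)$, so~\eqref{eq:difference} with $c=2$ shows that the integer $\Phi(y(6))$ exceeds $\Phi(2,2,2)=9$. In both cases,
\[
 \frac{\alg}{\opt}\ge\min\left\{\frac{13}{12+\delta},\ \frac{10}{9+\delta}\right\},
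\]
which tends to $13/12$ as $\varepsilon\to0$. For $n=6$, the instance consists of bricks.\qed
\end{proof}

Together, Theorems~\ref{thm:upper} and~\ref{thm:lower} show that the optimal deterministic robustness factor is $13/12$ for bricks and for rocks.

\begin{thebibliography}{9}

\bibitem{BERSW24}
Buchem, M., Eberle, F., Kasuya Rosado, H.K., Schewior, K., Wiese, A.:
Scheduling on a stochastic number of machines.
In: APPROX/RANDOM 2024. LIPIcs, vol.~317, article~14 (2024)

\bibitem{BMW26}
Buchem, M., Megow, N., Weber, M.:
Speed-robust scheduling for total completion time.
arXiv:2611.20795 (2026)

\bibitem{EHMNSS23}
Eberle, F., Hoeksma, R., Megow, N., N\"olke, L., Schewior, K., Simon, B.:
Speed-robust scheduling: sand, bricks, and rocks.
Mathematical Programming (2023). arXiv:2011.05181

\bibitem{E26}
Epstein, L.:
Variants and objectives for ordinal scheduling.
Central European Journal of Operations Research (2026)

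\bibitem{EL25}
Epstein, L., Levin, A.:
Efficient approximation schemes for scheduling on a stochastic number of machines.
In: STACS 2025. LIPIcs, vol.~327, article~31 (2025)

\bibitem{LSV96}
Liu, W.-P., Sidney, J.B., van Vliet, A.:
Ordinal algorithms for parallel machine scheduling.
Operations Research Letters \textbf{18}, 223--232 (1996)

\bibitem{MS24}
Mina\v{r}\'{\i}k, J., Sgall, J.:
Speed-robust scheduling revisited.
In: APPROX/RANDOM 2024. arXiv:2407.11670

\bibitem{S56}
Smith, W.E.:
Various optimizers for single-stage production.
Naval Research Logistics Quarterly \textbf{3}, 59--66 (1956)

\bibitem{SZ20}
Stein, C., Zhong, M.:
Scheduling when you do not know the number of machines.
ACM Transactions on Algorithms \textbf{16}(1) (2020)

\end{thebibliography}

\end{document}
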